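\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\title{Pencils of curves and the Poincar\'e inequality: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\lipa}{\operatorname{lip}_{a}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

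\begin{abstract}
In a complete doubling metric measure space, the weak $1$-Poincar\'e inequality is equivalent to the existence of Semmes pencils of curves, and to the existence of generalised pencils. These results are due to F\"assler and Orponen, and to Durand-Cartagena, Eriksson-Bique, Korte and Shanmugalingam. We give a short, self-contained proof of both equivalences.

We look for the curves in a convex set containing a ball of the space. The Hahn--Banach theorem gives a probability measure on them which satisfies the pencil inequality, and this inequality forces almost every curve to lie in the original space. The proof needs no quasiconvexity theorem, modulus estimate, discrete approximation, or decomposition of currents.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(X,d)$ is a complete metric space and $\mu$ is a doubling Borel measure on $X$, positive and finite on balls. The space supports the \emph{weak $1$-Poincar\'e inequality} if there are $C,\lambda\geq 1$ such that
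\begin{equation}\label{PI}
\fint_B |u-u_B|\,d\mu\leq C\diam(B)\fint_{\lambda B}\rho\,d\mu
\end{equation}
whenever $B$ is a ball, $u\colon X\to\R$ is a locally integrable Borel function, and $\rho$ is an upper gradient of $u$. Semmes \cite{Se} showed how to derive \eqref{PI} from well-distributed families of curves. The distribution is measured by the Riesz kernels
\[
k(x,y):=\frac{d(x,y)}{\mu(B(x,d(x,y)))},\qquad R_{s,t}(y):=k(s,y)+k(t,y),
\]
where $k(x,x):=0$. The next two definitions are those used in \cite{FO}.

\begin{definition}[Pencils of curves]\label{PC}
We say that $X$ admits \emph{pencils of curves} (PCs) if the following holds for some $C_0\geq1$. Any distinct $s,t\in X$ are joined by a family $\Gamma_{s,t}$ of rectifiable curves $\gamma\subset B(s,C_0d(s,t))$ with $\calH^1(\gamma)\leq C_0d(s,t)$, which carries a probability measure $\alpha$ such that
\begin{equation}\label{pencil}
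\int_{\Gamma_{s,t}}\int_\gamma g\,d\calH^1\,d\alpha(\gamma)\leq C_0\int_{B(s,C_0d(s,t))}g\,R_{s,t}\,d\mu
\end{equation}
for every Borel function $g\colon X\to[0,\infty]$.
\end{definition}

\begin{definition}[Generalised pencils of curves]\label{GPC}
We say that $X$ admits \emph{generalised pencils of curves} (GPCs) if, for some $C_0\geq 1$ and any distinct $s,t\in X$, there is a normal Ambrosio--Kirchheim $1$-current $T$ with
\begin{itemize}
\item[(P1)] $\partial T=\delta_t-\delta_s$,
\item[(P2)] $\spt T\subset B(s,C_0d(s,t))$,
\item[(P3)] $\|T\|\ll\mu$ and $d\|T\|/d\mu\leq C_0R_{s,t}$ almost everywhere.
\end{itemize}
\end{definition}

Our purpose is to give a simpler proof of the following known theorems. In each implication, the constants obtained depend only on the constants assumed and on the doubling constant.

\begin{thm}\label{mainPC}
A complete doubling space $(X,d,\mu)$ supports the weak $1$-Poincar\'e inequality exactly when it admits PCs.
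\end{thm}

\begin{thm}\label{mainGPC}
A complete doubling space $(X,d,\mu)$ supports the weak $1$-Poincar\'e inequality exactly when it admits GPCs.
\end{thm}

The difficulty lies in constructing the pencils, and the survey \cite{Ca} describes two ways of doing so. F\"assler and Orponen \cite{FO}, to whom Theorem \ref{mainGPC} is due, pass to a geodesic metric and apply the max flow--min cut theorem on a sequence of graphs. They take a limit of currents, and decompose it into curves by a theorem of Paolini and Stepanov \cite{PS}. Durand-Cartagena, Eriksson-Bique, Korte and Shanmugalingam \cite[Theorem 3.7]{DEKS}, who first proved Theorem \ref{mainPC}, take a shorter route. They start from Keith's modulus estimate \cite[Theorem 2]{Ke}, discard the long curves, and apply a minimax theorem. See also the recent account in \cite[Section 6]{APS}.

Both routes need a supply of curves in $X$ before the duality argument can begin. It comes from Semmes' theorem that \eqref{PI} implies quasiconvexity \cite[Appendix]{Ch}, which has its own construction and limiting argument. Quasiconvexity is also behind the pointwise estimate by Riesz potentials, whose usual proof chains balls along a geodesic \cite[Theorem 9.5]{He}.

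We remove this preliminary stage by means of two observations. First, the curves need not be sought in $X$. In a convex set containing a ball of $X$, line segments are available, and \eqref{pencil} itself confines almost every curve to $X$. Second, the pointwise estimate can be proved without any curves, by covering the interval between $u(s)$ and $u(t)$. Each step takes less than a page. Apart from elementary consequences of doubling, they use only the theorems of Arzel\`a--Ascoli, Hahn--Banach, Riesz and McShane.

\begin{remark}
The construction applies \eqref{PI} only to Lipschitz functions and their asymptotic Lipschitz constants. So, for the exponent $1$, quasiconvexity, Keith's modulus estimate, and Keith's theorem that it suffices to test \eqref{PI} on Lipschitz functions all become consequences of the proof.
\end{remark}

Section \ref{s:currents} lists what we need about currents; it is used only in Section \ref{s:GPC}. Section \ref{s:easy} contains the classical direction of Theorem \ref{mainPC}. The pencils are constructed in Section \ref{s:main}, and Theorem \ref{mainGPC} is deduced in Section \ref{s:GPC}.

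\subsection{Basic notation}
Balls are open unless stated otherwise, and $u_B=\fint_Bu\,d\mu$. We write $a\lesssim b$ if $a\leq Cb$, where $C$ depends only on the doubling constant and the constants in the current hypothesis. Being complete and doubling, $X$ is \emph{proper}: closed bounded sets are compact \cite[Lemma 4.1.14]{HKST}. Doubling also gives
\begin{equation}\label{kernel}
k(x,y)\lesssim k(y,x)\qquad\text{and}\qquad\int_{B(x,r)}k(x,y)\,d\mu(y)\lesssim r.
\end{equation}
Indeed, $B(y,d(x,y))\subset B(x,2d(x,y))$, and the annulus $B(x,2^{-j}r)\setminus B(x,2^{-j-1}r)$ contributes $\lesssim2^{-j}r$ to the integral.

For a rectifiable curve $\gamma$, the integral $\int_\gamma g\,d\calH^1$ is taken over the image, while $\int_\gamma g\,d\ell$ is the arc length integral. A Borel function $\rho\colon X\to[0,\infty]$ is an \emph{upper gradient} of $u$ if $|u(x)-u(y)|\leq\int_\gamma\rho\,d\ell$ for every rectifiable curve $\gamma$ with endpoints $x,y$.

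The Lipschitz and bounded Lipschitz functions on $X$ are denoted by $\Lip(X)$ and $\Lip_b(X)$, and $\Lip(u)$ is the Lipschitz constant of $u$. By McShane's theorem and truncation, a bounded Lipschitz function on a subset of $X$ has an extension in $\Lip_b(X)$ with the same Lipschitz constant. The \emph{asymptotic Lipschitz constant} of $u\in\Lip(X)$ is
\[
\lipa u(x):=\lim_{r\to0}\Lip(u|_{B(x,r)}).
\]
It is upper semicontinuous. It is also an upper gradient of $u$, because $|(u\circ\gamma)'|\leq(\lipa u)\circ\gamma$ almost everywhere when $\gamma$ is parametrised by arc length.

\section{Acknowledgements}

Several ideas below are borrowed. The duality on a compact family of Lipschitz curves, including the functionals $\Phi_g$ of Section \ref{s:HB}, comes from \cite{DEKS}; we merely phrase it as a separation argument. A general duality between modulus and measures on curves is proved in \cite{ADS}. Testing a pointwise estimate on a weighted distance function is classical. It is used in this context in \cite[Section 3.1]{Ca} and, for a fixed pair of points in a path connected and pointwise quasiconvex space, in \cite[Theorem A.3]{CC}.

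Embedding a metric space in a Banach space to gain line segments is also an established device. It appears in the work of Bate \cite{Ba} and Schioppa \cite{Sc} on Alberti representations, and in \cite{PS}, where the curves likewise turn out afterwards to lie in the original space. The statement of Lemma \ref{twoPointLemma} is known \cite{He,Ke}, and the cover of dyadic annuli in its proof is standard, see for example \cite{KK}. Our contribution is to prove that lemma without curves, and to run the duality argument in the ambient convex set, so that no connectivity theorem is needed.

\section{Background on currents}\label{s:currents}

Following \cite[Definition 3.1]{AK}, a \emph{$1$-current} is a bilinear map $T\colon\Lip_b(X)\times\Lip(X)\to\R$ with these properties:
\begin{itemize}
\item[(C1)] $T(f,\pi_j)\to T(f,\pi)$ if $\pi_j\to\pi$ pointwise and $\sup_j\Lip(\pi_j)<\infty$;
\item[(C2)] $T(f,\pi)=0$ if $\pi$ is constant on a neighbourhood of $\{f\neq0\}$;
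\item[(C3)] for some finite Borel measure $\sigma$, we have $|T(f,\pi)|\leq\Lip(\pi)\int|f|\,d\sigma$ for all $f,\pi$.
\end{itemize}
The least such $\sigma$ is the \emph{mass} $\|T\|$, and $\spt T:=\spt\|T\|$. The \emph{boundary} of $T$ is the functional $\partial T(f):=T(1,f)$. If it is given by a finite signed measure, then $T$ is \emph{normal}.

We use one basic fact \cite[(2.3) and Theorem 3.5]{AK}. A $1$-current extends bilinearly to bounded Borel functions $f$, the inequality in (C3) persists with $\sigma=\|T\|$, and
\begin{equation}\label{locality}
T(\chi_E,\pi)=0\quad\text{whenever $\pi$ is constant on the Borel set $E$.}
\end{equation}

\section{Pencils of curves imply the $1$-Poincar\'e inequality}\label{s:easy}

This direction goes back to \cite{Se}, see also \cite[Chapter 4]{He}. We include the argument for completeness.

\begin{proof}[Proof that PCs imply \eqref{PI}]
Let $\rho$ be an upper gradient of $u$. A rectifiable curve $\gamma$ from $s$ to $t$ contains an injective one with the same endpoints (take a shortest one within its image), and on an injective curve arc length agrees with $\calH^1$. Hence $|u(s)-u(t)|\leq\int_\gamma\rho\,d\calH^1$.

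Fix a ball $B$. We may assume that $\Delta:=\diam(B)>0$. Put $\lambda:=1+2C_0$ and
\[
h(x):=\int_{\lambda B\cap B(x,2C_0\Delta)}\rho(y)k(x,y)\,d\mu(y).
\]
For distinct $s,t\in B$, the ball $B(s,C_0d(s,t))$ lies in each of $\lambda B$, $B(s,2C_0\Delta)$ and $B(t,2C_0\Delta)$. So \eqref{pencil} gives $|u(s)-u(t)|\leq C_0(h(s)+h(t))$. We average over $s,t\in B$, and use Fubini's theorem, \eqref{kernel} and doubling:
\begin{align*}
\fint_B|u-u_B|\,d\mu\leq2C_0\fint_Bh\,d\mu
&\lesssim\frac1{\mu(B)}\int_{\lambda B}\rho(y)\int_{B(y,2C_0\Delta)}k(y,x)\,d\mu(x)\,d\mu(y)\\
&\lesssim\Delta\fint_{\lambda B}\rho\,d\mu.\qedhere
\end{align*}
\end{proof}

\section{From $1$-Poincar\'e to pencils of curves}\label{s:main}

\subsection{An initial reduction}
Given distinct $s,t\in X$, we write $D:=d(s,t)$ and consider measures $\nu$ satisfying the two-point estimate
\begin{equation}\label{twoPoint}
|u(t)-u(s)|\leq\int\lipa u\,d\nu,\qquad u\in\Lip_b(X).
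\end{equation}
The Poincar\'e inequality provides such a measure, and any such measure dominates a random curve from $s$ to $t$. The precise statements are as follows.

\begin{lemma}\label{twoPointLemma}
Assume \eqref{PI}. There is a constant $1\leq C_1\lesssim1$ such that, for all distinct $s,t\in X$, the estimate \eqref{twoPoint} holds with
\begin{equation}\label{nu}
d\nu=C_1\,\chi_{B(s,C_1D)}\,R_{s,t}\,d\mu.
\end{equation}
\end{lemma}

\begin{prop}\label{randomCurve}
Let $s,t$ be distinct points of a proper metric space $X$. Let $\nu$ be a finite Borel measure with bounded support satisfying \eqref{twoPoint}, and put $L:=2\nu(X)$. Let $\Gamma_{s,t}$ be the space of $L$-Lipschitz curves $\gamma\colon[0,1]\to\spt\nu$ from $s$ to $t$, with the uniform metric. Then there is a Borel probability measure $\alpha$ on $\Gamma_{s,t}$ such that
\begin{equation}\label{occupation}
\int\!\!\int_0^1g(\gamma(\tau))\,d\tau\,d\alpha(\gamma)\leq\frac2D\int g\,d\nu
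\end{equation}
for all Borel functions $g\colon X\to[0,\infty]$.
\end{prop}

\begin{proof}[Proof that \eqref{PI} implies PCs, assuming Lemma \ref{twoPointLemma} and Proposition \ref{randomCurve}]
Apply the proposition to the measure \eqref{nu}. By \eqref{kernel}, we have $L\lesssim D$. Each $\gamma\in\Gamma_{s,t}$ lies in $\spt\nu\subset B(s,2C_1D)$. Being $L$-Lipschitz, it satisfies $\calH^1(\gamma\cap E)\leq L|\gamma^{-1}(E)|$ for Borel sets $E$, where $|\cdot|$ is Lebesgue measure. Hence $\calH^1(\gamma)\leq L\lesssim D$, and\footnote{The inner integral on the left is a Borel function of $\gamma$. For closed $E$, the approximating content $\calH^1_\varepsilon(\gamma\cap E)$, defined with open covers, is upper semicontinuous in $\gamma$. Let $\varepsilon\to0$, and pass to Borel sets and functions by the monotone class theorem.}
\[
\int\!\!\int_\gamma g\,d\calH^1\,d\alpha(\gamma)\leq L\int\!\!\int_0^1g(\gamma(\tau))\,d\tau\,d\alpha(\gamma)\leq\frac{2L}D\int g\,d\nu\lesssim\int_{B(s,C_1D)}g\,R_{s,t}\,d\mu.
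\]
This is \eqref{pencil}.
\end{proof}

\subsection{Proof of Proposition \ref{randomCurve}}\label{s:HB}
Note that $L>0$, by \eqref{twoPoint} applied to $\min\{d(s,\cdot),D\}$. Let $Y\subset X$ be a closed ball whose interior contains $s$, $t$ and $\spt\nu$, and set
\[
K:=\{f\colon Y\to[0,\diam Y]\;:\;\Lip(f)\leq1\}\subset C(Y).
\]
The set $K$ is convex, and it is compact in the supremum norm by Arzel\`a--Ascoli. The map $y\mapsto d(y,\cdot)$ embeds $Y$ isometrically in $K$. We therefore regard $Y$ as a subset of $K$, and $\nu$ as a measure on $K$.

Let $\Gamma$ be the space of $L$-Lipschitz curves $[0,1]\to K$ from $s$ to $t$. It is also compact by Arzel\`a--Ascoli. Each $g\in C(K)$ defines a function $\Phi_g\in C(\Gamma)$, depending linearly on $g$, by
\[
\Phi_g(\gamma):=\int_0^1g(\gamma(\tau))\,d\tau.
\]
Finally, let $G:=\{g\in C(K):g\geq0\text{ and }\int g\,d\nu<L/2\}$.

\medskip
\noindent\emph{Step 1: for every $g\in G$ there is $\gamma\in\Gamma$ with $\Phi_g(\gamma)<L/D$.}
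For $x\in K$, let
\[
u(x):=\inf_\gamma\int_\gamma(1+g)\,d\ell,
\]
where $\gamma$ ranges over the rectifiable curves in $K$ from $s$ to $x$. Since $K$ is convex, $u$ is finite, and appending a segment to a curve shows that
\[
|u(x)-u(x')|\leq\|x-x'\|\max_{[x,x']}(1+g),\qquad x,x'\in K.
\]
Thus $u|_Y$ has an extension $\bar u\in\Lip_b(X)$. If $B(y,r)\subset Y$, then the segment between any two points of $B(y,r)$ stays within distance $r$ of $y$. As $g$ is continuous, it follows that $\lipa\bar u\leq1+g$ in the interior of $Y$. Now $u(s)=0$, so \eqref{twoPoint} gives
\[
u(t)\leq\int(1+g)\,d\nu<L.
\]
Choose a curve $\gamma$ in $K$ from $s$ to $t$ with $\int_\gamma(1+g)\,d\ell<L$, and parametrise it on $[0,1]$ with constant speed. Its length satisfies $D\leq\ell(\gamma)<L$. Hence $\gamma\in\Gamma$, and $\Phi_g(\gamma)=\ell(\gamma)^{-1}\int_\gamma g\,d\ell<L/D$.

\medskip
\noindent\emph{Step 2: separation.}
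Since $0\in G$, Step 1 shows that $\Gamma\neq\emptyset$. It also shows that the convex set $\{\Phi_g:g\in G\}$ is disjoint from the open convex set
\[
U:=\{F\in C(\Gamma):\min F>L/D\}.
\]
By the Hahn--Banach separation theorem \cite[Theorem 3.4(a)]{Ru}, there is a continuous linear functional $\Lambda$ on $C(\Gamma)$ such that
\[
\Lambda(\Phi_g)<\Lambda(F),\qquad g\in G,\ F\in U.
\]
If $F\in U$ and $0\leq H\in C(\Gamma)$, then $F+nH\in U$ for all $n\geq1$, which forces $\Lambda(H)\geq0$. So $\Lambda$ is positive and non-zero, and we may normalise it so that $\Lambda(1)=1$. By the Riesz representation theorem, $\Lambda$ is integration against a Borel probability measure $\alpha$ on $\Gamma$.

Taking for $F$ constants that decrease to $L/D$, we get $\int\Phi_g\,d\alpha\leq L/D$ for all $g\in G$. If $0\leq g\in C(K)$ and $a>\int g\,d\nu$, then $Lg/(2a)\in G$, so $\int\Phi_g\,d\alpha\leq2a/D$. This proves \eqref{occupation} for continuous $g\geq0$ on $K$. Each side of \eqref{occupation} is the integral of $g$ against a finite Borel measure on the compact metric space $K$. The inequality therefore extends to all Borel $g\geq0$.

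\medskip
\noindent\emph{Step 3: the curves lie in $X$.}
Take $g:=\dist(\cdot,\spt\nu)\in C(K)$. The right hand side of \eqref{occupation} vanishes, so $\alpha$ is concentrated on the closed set $\{\Phi_g=0\}$. This set is $\Gamma_{s,t}$. \qed

\subsection{Proof of Lemma \ref{twoPointLemma}}
Fix $u\in\Lip_b(X)$, and write $\rho:=\lipa u$ and $\delta(x):=\dist(x,\{s,t\})$. For $x\notin\{s,t\}$, put
\[
B_x:=B\Big(x,\frac{\delta(x)}{6\lambda}\Big),\qquad W_x:=3\lambda B_x=B\Big(x,\frac{\delta(x)}2\Big),\qquad v(x):=u_{B_x}.
\]
Set also $v(s):=u(s)$ and $v(t):=u(t)$. Since $|v-u|\leq\Lip(u)\delta$, the function $v$ is continuous at $s$ and $t$.

\medskip
\noindent\emph{Step 1: for $z\notin\{s,t\}$, the set $v(B_z)$ lies in an interval $I_z$ with}
\begin{equation}\label{interval}
|I_z|\lesssim\int_{W_z}\rho\,R_{s,t}\,d\mu.
\end{equation}
If $x\in B_z$, then $\frac56\delta(z)\leq\delta(x)\leq\frac76\delta(z)$, so $B_x\subset3B_z\subset5B_x$. By doubling and \eqref{PI},
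\[
|v(x)-u_{3B_z}|\lesssim\fint_{3B_z}|u-u_{3B_z}|\,d\mu\lesssim\frac{\delta(z)}{\mu(W_z)}\int_{W_z}\rho\,d\mu.
\]
Pick $p\in\{s,t\}$ with $d(p,z)=\delta(z)$. For $y\in W_z$, we have $d(p,y)\geq\delta(z)/2$ and $B(p,d(p,y))\subset5W_z$. Hence $\delta(z)/\mu(W_z)\lesssim k(p,y)\leq R_{s,t}(y)$, and \eqref{interval} follows.

\medskip
\noindent\emph{Step 2: summing over a cover.}
Let $Z:=\{x:d(s,x)\leq2\lambda D\}$. For each $r\in\{2^j:j\in\Z\}$, choose a maximal $r/(6\lambda)$-separated subset $N_r$ of $Z\cap\{r\leq\delta<2r\}$, and let $N:=\bigcup_rN_r$. By maximality, the balls $B_z$, $z\in N$, cover $Z\setminus\{s,t\}$.

Since $N_r\subset B(s,2r)\cup B(t,2r)$, doubling shows that $N_r$ has $\lesssim1$ points. Moreover, $W_z\subset\{r/2<\delta<3r\}$ for $z\in N_r$. So the balls $W_z$, $z\in N$, have bounded overlap. They all lie in $B(s,3\lambda D)$, and \eqref{interval} gives
\begin{equation}\label{sum}
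\sum_{z\in N}|I_z|\lesssim\int_{B(s,3\lambda D)}\rho\,R_{s,t}\,d\mu.
\end{equation}

\medskip
\noindent\emph{Step 3: every $c$ strictly between $u(s)$ and $u(t)$ lies in some $I_z$, $z\in N$.}
Suppose that some such $c$ does not, and define $w:=\chi_{\{v>c\}}$ on $Z$. Then $w(s)\neq w(t)$. The function $w$ is constant on each set $Z\cap B_z$, $z\in N$, because the interval $I_z$ misses $c$. It is also constant near $s$ and near $t$, because $v$ is continuous at these points.

Thus $w$ is locally constant on the compact set $Z$. Its two level sets are then compact and disjoint, so $w$ is Lipschitz. Extend it to an element of $\Lip_b(X)$. We have $\lipa w=0$ on $B(s,2\lambda D)$, so \eqref{PI} shows that $w$ is almost everywhere constant on $B(s,2D)$. By continuity it is constant there, which contradicts $w(s)\neq w(t)$.

\medskip
By Step 3, $|u(t)-u(s)|\leq\sum_{z\in N}|I_z|$. Together with \eqref{sum}, this proves the lemma, and with it Theorem \ref{mainPC}. \qed

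\section{Generalised pencils of curves}\label{s:GPC}

We now deduce Theorem \ref{mainGPC}. Averaging the curves of Proposition \ref{randomCurve} produces a GPC, and conversely the mass of a GPC satisfies \eqref{twoPoint}.

\begin{proof}[Proof that \eqref{PI} implies GPCs]
Let $\nu$ be as in Lemma \ref{twoPointLemma}, and let $\alpha$ and $L\lesssim D$ be given by Proposition \ref{randomCurve}. Define
\[
T(f,\pi):=\int_{\Gamma_{s,t}}\int_0^1f(\gamma(\tau))\,(\pi\circ\gamma)'(\tau)\,d\tau\,d\alpha(\gamma).
\]
If uniformly Lipschitz functions on $[0,1]$ converge pointwise, then their derivatives converge weakly$^*$ in $L^\infty$. It follows that the inner integral is continuous in $\gamma$ and, by dominated convergence, that (C1) holds. In the situation of (C2), the function $\pi\circ\gamma$ is constant near each $\tau$ with $f(\gamma(\tau))\neq0$, so $T(f,\pi)=0$. Finally, $|(\pi\circ\gamma)'|\leq L\Lip(\pi)$, and \eqref{occupation} gives
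\[
|T(f,\pi)|\leq\frac{2L}D\Lip(\pi)\int|f|\,d\nu.
\]
So $T$ is a $1$-current with $\|T\|\lesssim\nu$, which yields (P2) and (P3). The fundamental theorem of calculus gives $T(1,f)=f(t)-f(s)$. Thus (P1) holds, and $T$ is normal.
\end{proof}

\begin{proof}[Proof that GPCs imply \eqref{PI}]
Let $T$ be a GPC joining $s$ to $t$, let $u\in\Lip_b(X)$, and let $r>0$. Partition the compact set $\spt T$ into finitely many non-empty Borel sets $E_i$ of diameter less than $r$. Let $\pi_i$ be an extension of $u|_{E_i}$ to $X$ with the same Lipschitz constant. By (P1), and by \eqref{locality} applied to $u-\pi_i$,
\begin{align*}
|u(t)-u(s)|=\Big|\sum_iT(\chi_{E_i},\pi_i)\Big|
&\leq\sum_i\Lip(u|_{E_i})\,\|T\|(E_i)\\
&\leq\int\Lip(u|_{B(x,r)})\,d\|T\|(x).
\end{align*}
Letting $r\to0$, dominated convergence gives \eqref{twoPoint} for the measure $\|T\|$. By (P2) and (P3), the estimate then holds for the measure \eqref{nu} with $C_1=C_0$. This is the conclusion of Lemma \ref{twoPointLemma}, which was the only consequence of \eqref{PI} used to construct pencils. Hence $X$ admits PCs, and \eqref{PI} follows from Section \ref{s:easy}.
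\end{proof}

\end{document}
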